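\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\Km}{K_4^{3-}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The forcing density of the order-size pair $(6,10)$ -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forcing density $\sigma_3(6,10)$ is the asymptotic proportion of edge numbers
that guarantee six vertices spanning exactly ten edges in a $3$-graph. Axenovich,
Balogh, Clemen and Weber expressed it through a Tur\'an density and deduced that
$0.42622\le\sigma_3(6,10)\le 0.47106$. We give a short proof of their theorem. It
rests on one observation: if no six vertices span ten edges, then any $k$ large
disjoint vertex sets have a transversal on which the $3$-graph or its complement
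is $\Km$-free. We also shorten the analysis of their construction. The resulting
upper bound is slightly smaller than the value they conjectured for
$\sigma_3(6,10)$.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an density} $\pi(H)$ of an $r$-graph $H$ is the edge density above
which every large $r$-graph contains a copy of $H$. Erd\H{o}s, F\"uredi,
Rothschild and S\'os~\cite{EFRS} considered a variant in which the subgraph has to
be induced, but only its order and size are prescribed. An $r$-graph \emph{induces}
$(m,f)$ if some $m$ of its vertices span exactly $f$ edges, and it is
\emph{$(m,f)$-free} otherwise. The notation $(n,e)\to_r(m,f)$ means that no
$r$-graph with $n$ vertices and $e$ edges is $(m,f)$-free, and
\[
\sigma_r(m,f)=\limsup_{n\to\infty}\frac{|\{e:(n,e)\to_r(m,f)\}|}{\binom nr}
\]
is called the \emph{forcing density} of $(m,f)$.

For graphs, infinitely many pairs have positive forcing density~\cite{EFRS}. For
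$r\ge3$, Weber~\cite{W} showed that most pairs have forcing density zero. She
singled out $(6,10)$ as a possible exception and proved $\sigma_3(6,10)\le1/2$.
Axenovich, Balogh, Clemen and Weber~\cite{ABCW} confirmed that it is an exception.

To state their result, let $\Km$ be the $3$-graph with edges $123,124,134$ on four
vertices, and let $\mathcal F_6^{10}$ consist of all $3$-graphs with six vertices
and ten edges. Let $h(n)$ be the largest size of an $n$-vertex $3$-graph with no
induced member of $\mathcal F_6^{10}$ and no copy of $\Km$, and put
\[
\pi_0=\pi({}_{\mathrm{ind}}\mathcal F_6^{10},\{\Km\})
     =\limsup_{n\to\infty}\frac{h(n)}{\binom n3}.
\]

\begin{theo}[\cite{ABCW}]\label{main}
The pair $(6,10)$ satisfies $\sigma_3(6,10)=1-2\pi_0$ and
$0.42622\le\sigma_3(6,10)\le0.47106$.
\end{theo}

The only earlier proof that we know is the one in~\cite{ABCW}. Its main part, the
inequality $\sigma_3(6,10)\ge1-2\pi_0$, takes eight lemmas. Almost all vertices
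are partitioned into homogeneous sets, and these are shown to be all cliques or
all independent sets. Supersaturation gives many copies of $\Km$, which are
localized to four of the sets. A weak blow-up is extracted there and then cleaned,
one pair of parts at a time, with a bipartite Ramsey lemma.

Our proof of this inequality takes two short lemmas. It has no partition into
homogeneous sets, no count of copies of $\Km$ and no iterated cleaning. Apart from
the inequalities of Chebyshev and Jensen it uses only Ramsey's theorem, and applies
it once. For the construction behind the upper bound, we substitute for one vertex
at a time, which reduces the five-case analysis in~\cite{ABCW} to a single
inequality.

We keep three things from~\cite{ABCW}: the six-vertex configurations in which ten
edges are found, the argument for the easy inequality $\sigma_3(6,10)\le1-2\pi_0$,
and the recursive blow-up of a nine-edge $3$-graph. Also as in~\cite{ABCW}, the
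decimal $0.42622$ is obtained by inserting the flag algebra bound
\begin{equation}\label{flag}
\pi(\Km)\le0.28689
\end{equation}
into the identity, see Falgas-Ravry and Vaughan~\cite{FV}. Nothing else depends
on~\eqref{flag}.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}, and
Section~\ref{sec:remarks} some remarks on the numerical bounds. The construction
is verified in the appendix.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Six vertices have twenty triples, so a $3$-graph $G$ is $(6,10)$-free exactly when
its complement $G^c$ is.

\subsection{Proof idea}

We compare two statements about $k$ large disjoint sets of vertices. In a
$(6,10)$-free $3$-graph, \emph{any} such sets have \emph{some} transversal with at
most $h(k)$ edges or at most $h(k)$ non-edges. On the other hand, every large
$3$-graph contains \emph{some} such sets \emph{all} of whose transversals have
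about the same density as the whole $3$-graph. So the density of a large
$(6,10)$-free $3$-graph is at most $\pi_0+o(1)$ or at least $1-\pi_0-o(1)$.

\subsection{Definitions, notations, and construction}

We write $[k]=\{1,\dots,k\}$, $e(G)$ for the number of edges of $G$, and $G[X]$ for
the subgraph induced by $X$. A \emph{transversal} of disjoint sets $V_1,\dots,V_k$
consists of one vertex from each of them. The \emph{link} of a vertex $v$ is the
graph of all pairs $xy$ such that $vxy$ is an edge. Thus a $3$-graph is $\Km$-free
if and only if all its links are triangle-free.

Call a $3$-graph \emph{thin} if any four vertices span at most two edges and any
six vertices span at most nine. In a $\Km$-free $3$-graph, averaging over $4$-sets
shows that each set of at least four vertices spans at most half of its triples.
So five vertices span at most five edges, and six vertices at most ten. Hence the
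thin $3$-graphs are exactly those that are $\Km$-free and $(6,10)$-free, and $h(n)$
is their maximum size. Subgraphs of thin $3$-graphs are thin. By the usual
averaging over vertex-deleted subgraphs, $h(n)/\binom n3$ is therefore
non-increasing, and so it converges to $\pi_0\le1/2$.

\subsubsection{Construction of the $3$-graph $G_m$}

Following~\cite{ABCW}, we start from the $3$-graph $H$ on $[6]$ with
\[
E(H)=\{123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 256,\ 345,\ 346\}.
\]
This is the six-vertex $3$-graph of Frankl and F\"uredi~\cite{FF} with the edge
$245$ removed. Take disjoint sets $A_1,A_3,A_6$ of size $7m$ and $A_2,A_4,A_5$ of
size $5m$. The $3$-graph $G_m$ consists of all transversals of $A_i,A_j,A_\ell$
with $ij\ell\in E(H)$, together with a thin $3$-graph of maximum size inside
each~$A_i$.

\begin{lemma}\label{construction}
The $3$-graph $G_m$ is thin. Consequently, $\pi_0\ge665/2514$.
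\end{lemma}

This lemma is needed only for the numerical upper bound, and it is proved in the
appendix.

\subsection{Lemmas}

The first lemma is the heart of the argument. It assumes nothing about the edges
inside or between the given sets. Its proof begins with the standard derivation of
a product Ramsey theorem from the ordinary one.

\begin{lemma}\label{transversal}
For every $k\ge4$ there is a $t$ with the following property. If $V_1,\dots,V_k$
are disjoint sets of $t$ vertices in a $(6,10)$-free $3$-graph $G$, then they have
a transversal $T$ such that $G[T]$ or $G^c[T]$ is thin.
\end{lemma}

\begin{proof}
By Ramsey's theorem~\cite{R}, there is a $t$ such that every coloring of the
triples of $[t]$ with $2^{k^3}$ colors has a monochromatic set of size $5k$. Write
$V_i=\{v_i^1,\dots,v_i^t\}$ and give the triple $a<b<c$ the color
\[
\{(i,j,\ell)\in[k]^3:\ v_i^av_j^bv_\ell^c\in E(G)\}.
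\]
Cut a monochromatic set of size $5k$ into consecutive blocks $I_1<\dots<I_k$ of
size five, and let $W_i=\{v_i^a:a\in I_i\}$. For $i\le j\le\ell$, three distinct
vertices taken from $W_i,W_j,W_\ell$ form an edge if and only if $(i,j,\ell)$
belongs to the common color. Set $g_{ij\ell}=1$ if they do and $g_{ij\ell}=0$ if
they do not, and regard $g$ as symmetric in its indices.

Let $i\ne j$. Five vertices of $W_i$ and one of $W_j$ span $10g_{iii}+10g_{iij}$
edges. This number is not $10$, so $g_{iij}=g_{iii}$. Therefore three vertices of
$W_i$ and three of $W_j$ span
\[
g_{iii}+9g_{iij}+9g_{ijj}+g_{jjj}=10g_{iii}+10g_{jjj}
\]
edges, so $g_{iii}=g_{jjj}$. Thus all values of $g$ with a repeated index are
equal. Passing to $G^c$ if necessary, we may assume that they are all $0$.

Let $T$ be any transversal of $W_1,\dots,W_k$, and suppose that $G[T]$ contains
$\Km$, say $g_{123}=g_{124}=g_{134}=1$. Taking $3,1,1,1$ vertices from
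$W_1,W_2,W_3,W_4$ gives $9+g_{234}$ edges, and taking $2,2,1,1$ vertices gives
$10+2g_{234}$ edges. One of these numbers is $10$, a contradiction. So $G[T]$ is
$\Km$-free as well as $(6,10)$-free, that is, thin.
\end{proof}

The second lemma is a form of a theorem of Erd\H{o}s~\cite{E}, which is used
in~\cite{ABCW} too. We include the well-known proof by convexity.

\begin{lemma}\label{box}
Let $k,t\ge1$ and $|V|=n>(kt)^2\,2^{t^k}$. If $\cT\subseteq V^k$ and
$|\cT|\ge n^k/2$, then $V_1\times\dots\times V_k\subseteq\cT$ for some disjoint
sets $V_1,\dots,V_k$ of size $t$.
\end{lemma}

\begin{proof}
For each $i\in[k]$ choose an element $x_i$ and a list $V_i$ of $t$ elements of $V$,
all uniformly and independently. Let $p_j$ be the probability that
\[
V_1\times\dots\times V_j\times\{x_{j+1}\}\times\dots\times\{x_k\}\subseteq\cT .
\]
Given the choices in all coordinates other than the $j$th, let $q$ be the
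conditional probability of the event defining $p_{j-1}$. The conditional
probability of the event defining $p_j$ is then $q^t$, so
$p_j=\mathbb E\,q^t\ge(\mathbb E\,q)^t=p_{j-1}^t$ by Jensen's inequality. As
$p_0\ge1/2$, we get $p_k\ge2^{-t^k}$. This exceeds the probability that two of the
$kt$ entries of the lists coincide, which is at most $(kt)^2/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
Let $0<\varepsilon<1$. Fix $k\ge18/\varepsilon^2$ with
$h(k)\le(\pi_0+\varepsilon)\binom k3$, and take $t$ from Lemma~\ref{transversal}.
Let $G$ be a $(6,10)$-free $3$-graph on $n$ vertices, where $n$ is large, and put
$d=6e(G)/n^3$.

For $x\in V(G)^k$, let $Z(x)$ be the proportion of triples $ij\ell$ of $[k]$ for
which $x_ix_jx_\ell$ is an edge. If $x$ is uniformly random, then $Z$ has mean $d$.
Disjoint triples give independent events, and each triple meets at most
$3\binom{k-1}2=\frac9k\binom k3$ triples, so the variance of $Z$ is at most
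$9/k\le\varepsilon^2/2$. By Chebyshev's inequality, $|Z(x)-d|<\varepsilon$ for at
least half of all $x$.

Lemma~\ref{box} now gives disjoint sets $V_1,\dots,V_k$ of size $t$ all of whose
transversals have edge density within $\varepsilon$ of $d$. By
Lemma~\ref{transversal}, one of these transversals has density at most
$\pi_0+\varepsilon$ or at least $1-\pi_0-\varepsilon$. Hence
$d<\pi_0+2\varepsilon$ or $d>1-\pi_0-2\varepsilon$. In other words, for large $n$,
\[
(n,e)\to_3(6,10)\qquad\text{whenever}\qquad
\pi_0+2\varepsilon\le\frac{6e}{n^3}\le1-\pi_0-2\varepsilon .
\]
Letting $\varepsilon\to0$ gives $\sigma_3(6,10)\ge1-2\pi_0$.

Conversely, deleting edges from a thin $3$-graph of maximum size produces
$(6,10)$-free $3$-graphs of every size $e\le h(n)$. Their complements have every
size $e\ge\binom n3-h(n)$. Since $h(n)/\binom n3\to\pi_0$, it follows that
$\sigma_3(6,10)\le1-2\pi_0$, and the identity is proved.

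Finally, Lemma~\ref{construction} and~\eqref{flag} give
$665/2514\le\pi_0\le\pi(\Km)\le0.28689$, so
\[
0.42622\le\sigma_3(6,10)\le\frac{592}{1257}<0.47097<0.47106.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Conjecture~4.1 in the arXiv version of~\cite{ABCW} asserts that
$\sigma_3(6,10)=1-8/(3+7\sqrt3)=0.47105\ldots$. The last display disproves this.
The gain comes from the ratio $5:7$ of the part sizes. The ratio $(\sqrt3-1):1$
behind the conjectured value maximizes the number of edges between the parts, but
not the total number of edges.

The starting $3$-graph can be improved as well. Add to $H$ a vertex $7$ whose link
is the path $1,3,6,5,4,2$. None of $136,356,456,245$ is an edge of $H$, so no $\Km$
is created. The new $3$-graph has $14$ edges and minimum degree $5$, so it is thin.
Parts of sizes $5m,2m,6m,4m,5m,6m,2m$ have $1164m^3$ edges between them, and the
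proof of Lemma~\ref{construction} gives $30^3\pi_0\ge6\cdot1164+762\pi_0$. Hence
\[
\sigma_3(6,10)\le\frac{2045}{4373}<0.46765 .
\]
We do not claim that this is sharp, and we do not know the value of $\pi_0$.

The bound~\eqref{flag} is the only computer-assisted ingredient, both here and in
the original proof. Replacing it by de Caen's elementary bound
$\pi(\Km)\le1/3$~\cite{dC} gives $\sigma_3(6,10)\ge1/3$. In the other direction, a
further flag algebra computation reported in~\cite{ABCW} gives $\pi_0\le0.275$, and
thus $\sigma_3(6,10)\ge0.45$.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{construction}]
To \emph{substitute} a $3$-graph $F'$ for a vertex $v$ of $F$, take the disjoint
union of $F-v$ and $F'$, and add all triples $uxy$ with $u\in V(F')$ and
$vxy\in E(F)$. We claim that the result is thin if $F$ and $F'$ are.

Let $X$ be a set of four or six vertices, and put $S=X\cap V(F')$, $s=|S|$ and
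$Y=X\setminus S$. If $s\le1$ or $Y=\emptyset$, then $X$ induces a copy of a
subgraph of $F$ or of $F'$. Otherwise we use that $X$ spans at most
\[
e(F'[S])+s\cdot e(F[Y\cup\{v\}])
\]
edges. For $|X|=4$ and $s=2,3$, this is at most $0+2\cdot1$ and $1+0$,
respectively. For $|X|=6$ and $s=2,3,4,5$, it is at most $0+2\cdot5$,
$1+3\cdot2$, $2+4\cdot1$ and $5+0$, respectively. So $X$ can span ten edges only
if $s=2$ and $F[Y\cup\{v\}]$ has five edges, all containing $v$. But then the link
of $v$ has five edges on the four vertices of $Y$, and hence a triangle. This
proves the claim.

In $H$ with $245$ added, the links of $1,\dots,6$ are the $5$-cycles $23564$,
$13654$, $12645$, $12536$, $13426$ and $14325$. So $H$ is $\Km$-free, and as it has
nine edges, it is thin. Since $G_m$ arises from $H$ by six substitutions of thin
$3$-graphs, $G_m$ is thin too.

Six edges of $H$ have one vertex in $\{2,4,5\}$, and the other three have two.
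Counting the edges of $G_m$ gives
\[
h(36m)\ge(6\cdot5\cdot7^2+3\cdot5^2\cdot7)\,m^3+3h(5m)+3h(7m).
\]
Multiplying by $6/m^3$ and letting $m\to\infty$, we obtain
$36^3\pi_0\ge11970+3(5^3+7^3)\pi_0$. Thus $\pi_0\ge11970/45252=665/2514$.
\end{proof}

\end{document}
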